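\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Homoclinic chaos of planar point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $N\geq4$ identical point vortices in the plane have transverse homoclinic orbits, hence positive topological entropy, on every sufficiently high energy level. The same holds for all positive circulations whose ratios avoid countably many curves, and for $N=4$ it excludes any additional real-analytic first integral.
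\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_1,\ldots,\Gamma_N$ be positive numbers, called \emph{circulations}. In a suitable unit of time, point vortices at distinct positions $z_1,\ldots,z_N\in\mathbb{C}$ move according to
\begin{equation}
\label{eq:vortex}
\dot z_j=i\sum_{k\neq j}\Gamma_k\frac{z_j-z_k}{|z_j-z_k|^2}.
\end{equation}
The center of vorticity does not move, and we put it at the origin. The functions
\[
U(z)=\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|,\qquad I(z)=\sum_j\Gamma_j|z_j|^2
\]
are also conserved, and $-U$ is the \emph{energy}. Setting $I=1$ and dividing by rotations gives the \emph{reduced flow} on a hyperplane complement $\mathcal{P}\subseteq\mathbb{CP}^{N-2}$. Its levels $\mathcal{P}_E=\{-U=E\}$ are compact. We call $\mathcal{P}_E$ \emph{chaotic} if the flow on it has a hyperbolic periodic orbit with a transverse homoclinic orbit.

Three vortices form an integrable system \cite{Nov75,Are79}. For four identical vortices, Novikov and Sedov \cite{NS78} and Aref and Pomphrey \cite{AP82} found chaotic motion numerically. The proofs of chaos that we know of need some of the circulations to be very small compared with the others. Ziglin \cite{Zig80} treats a vortex of vanishing circulation in the field of three identical ones. Koiller and Carvalho \cite{KC89} use two strong opposite vortices and two weak ones. Closest to the present paper, Castilla, Moauro, Negrini and Oliva \cite{CMNO93} split the saddle connections of three unit vortices by means of a fourth vortex of small circulation. To our knowledge, the case of identical vortices has remained open.

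We also start from saddle connections of three vortices, but no circulation will be small. The small parameter is the size of the triple relative to its distance from the other vortices. Widely separated clusters were used by Khanin \cite{Kha82} for the opposite purpose of constructing quasi-periodic motions. To each saddle connection $\sigma$ of a triple we attach a number $M(\sigma)$, the regularized time integral of its quadrupole moment. We call the three circulations \emph{splitting} if $M\neq0$ along a closed cycle of connections (Definition~\ref{def:splitting}). Our first result says that this condition on one triple suffices, whatever the other circulations are.

\begin{theorem}[Theorem~\ref{thm:criterion}]
Let $N\geq4$. If three of the circulations form a splitting triple, then $\mathcal{P}_E$ is chaotic for all sufficiently large $E$.
\end{theorem}

For $N\geq5$ the remaining degrees of freedom have to be controlled for all time. We do this by placing the triple and the other vortices near a collinear relative equilibrium, which is hyperbolic in every direction.

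It remains to find splitting triples. The next statement combines Theorems~\ref{thm:equal} and~\ref{thm:generic}.

\begin{theorem}
The following triples of positive circulations are splitting:
\begin{enumerate}
\item the triples with $\Gamma_1=\Gamma_2=\Gamma_3$;
\item the triples with $\Gamma_2<\min(\Gamma_1,\Gamma_3)$, outside the zero set of a nonzero real-analytic function on that region.
\end{enumerate}
\end{theorem}

Together these give the main result.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:entropy}]
Let $N\geq4$. Suppose that three of the circulations are equal, or that the point $[\Gamma_1:\ldots:\Gamma_N]$ lies outside a certain closed subset of the open $(N-1)$-simplex, which is a countable union of analytic curves and points. Then, for all sufficiently large $E$, the level $\mathcal{P}_E$ is chaotic and the flow on it has positive topological entropy.
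\end{theorem}

We expect the conclusion to hold for all positive circulations, but we do not prove this; see Remark~\ref{rmk:zeros}. The following case will be used for illustration throughout.

\begin{example}
\label{ex:intro}
Take four vortices of circulation $1$, three of them close together. The shapes of the triple form a sphere whose equator consists of the collinear shapes. The equator carries three saddles, which are joined by three connections in each hemisphere (Figure~\ref{fig:example}). The saddles are described in Example~\ref{ex:saddles}, the effect of the fourth vortex in Example~\ref{ex:tide}, and the resulting splitting in Example~\ref{ex:splitting}.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
\draw (0,0) circle (1);
\draw[line width=1.2pt] (90:1) to[bend right=27] (210:1)
 to[bend right=27] (330:1) to[bend right=27] (90:1);
\foreach \a in {90,210,330} \fill (\a:1) circle (1.6pt);
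\foreach \a in {30,150,270} \draw[fill=white] (\a:1) circle (1.6pt);
\draw[dashed] (2.6,0) circle (0.35);
\fill (2.42,-0.08) circle (1.2pt);
\fill (2.62,0.16) circle (1.2pt);
\fill (2.76,-0.08) circle (1.2pt);
\draw[dotted] (2.95,0) -- (5.2,0);
\fill (5.2,0) circle (1.2pt);
\end{tikzpicture}
\caption{Left: one hemisphere of shapes in Example~\ref{ex:intro}, with saddles (black) and collisions (white). Right: the triple and the fourth vortex.}
\label{fig:example}
\end{figure}

Section~\ref{sec:comparison} contrasts four vortices with the integrable case of three. No assumption is made there on the behavior of a first integral near collisions, at infinity, or in the complex domain.

\begin{theorem}[Theorem~\ref{thm:integrals}]
For four vortices containing a splitting triple, and in particular for four identical vortices, every real-analytic first integral of \eqref{eq:vortex} is functionally dependent on the classical ones.
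\end{theorem}

\section{The splitting coefficient}
\label{sec:coefficient}

This section collects the facts about relative equilibria that we need and defines the number $M(\sigma)$.

We work in $V=\{z\in\mathbb{C}^N\mid\sum_j\Gamma_jz_j=0\}$, with the real inner product $\langle a,b\rangle=\Re\sum_j\Gamma_ja_j\bar b_j$. Then $I(z)=|z|^2$ and \eqref{eq:vortex} reads $\dot z=i\nabla U(z)$. Put
\[
L=\sum_{j<k}\Gamma_j\Gamma_k,\qquad u=U-\frac L2\log I.
\]
The function $u$ is invariant under multiplication by $\mathbb{C}^*$ and under complex conjugation. On the unit sphere the equation of motion becomes
\begin{equation}
\label{eq:rotating}
\dot z=iLz+i\nabla u(z).
\end{equation}
So $\zeta=e^{-iLt}z$ satisfies $\dot\zeta=i\nabla u(\zeta)$. Since $\nabla u(z)$ is orthogonal to $z$ and $iz$, the reduced flow has speed $|\nabla u|$ in the quotient metric, and its equilibria are the critical points of $u$.

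The next lemma is known (see \cite{Rob13}). We include a proof, which uses Conley's argument for collinear central configurations \cite{Pac87}.

\begin{lemma}
\label{lem:collinear}
For each ordering of the vortices on the real line, there is exactly one real configuration $x$ with that ordering, $I(x)=1$ and $\nabla u(x)=0$. It maximizes $u$ among real configurations with that ordering. If $N\geq3$, then $[x]$ is a hyperbolic equilibrium of the reduced flow, and the Hessian of $u$ at $[x]\in\mathcal{P}$ is negative definite in the real directions and positive definite in the imaginary ones.
\end{lemma}

\begin{proof}
Assume that the ordering is $x_1<\ldots<x_N$. On this open cone the function $U-\frac L2I$ is strictly concave, and it tends to $-\infty$ at the boundary and at infinity. On each ray its maximum is attained where $I=1$, and equals $u-\frac L2$. By conjugation invariance, a critical point among real configurations is a critical point in $V$. This proves the first two assertions.

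Define a self-adjoint operator on the real part of $V$ by
\[
(\mathcal{A}a)_j=\sum_{k\neq j}\Gamma_k\frac{a_j-a_k}{(x_j-x_k)^2}.
\]
We have $\mathcal{A}x=\nabla U(x)=Lx$, and the derivative of $\nabla U$ at $x$ sends $a+ib$ to $-\mathcal{A}a+i\mathcal{A}b$. The tangent space of $\mathcal{P}$ at $[x]$ consists of the vectors $a+ib$ with $a,b$ real and orthogonal to $x$. On it, the Hessian of $u$ is $-(\mathcal{A}+L)\oplus(\mathcal{A}-L)$, and the linearized flow is
\[
\dot a=-(\mathcal{A}-L)b,\qquad\dot b=-(\mathcal{A}+L)a.
\]
Its eigenvalues are $\pm\sqrt{\mu^2-L^2}$, where $\mu$ runs over the eigenvalues of $\mathcal{A}$ on $x^\perp$. It therefore suffices to show that $\mu>L$.

Use the gaps $a_{l+1}-a_l$ as coordinates. The coefficient of the $l$-th gap in $(\mathcal{A}a)_{j+1}-(\mathcal{A}a)_j$ is
\begin{align*}
\sum_{k\leq l}\Gamma_k\big((x_{j+1}-x_k)^{-2}-(x_j-x_k)^{-2}\big)&<0\quad\text{if }l<j,\\
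\sum_{k>l}\Gamma_k\big((x_k-x_j)^{-2}-(x_k-x_{j+1})^{-2}\big)&<0\quad\text{if }l>j.
\end{align*}
Hence $c-\mathcal{A}$ has a matrix with positive entries for large $c$. The eigenvector $x$ has positive gaps. By the Perron--Frobenius theorem, $c-L$ is simple and is the largest eigenvalue.
\end{proof}

For the rest of the section we take $N=3$. Then $\mathcal{P}$ is a sphere with the three collisions removed, and $u\to-\infty$ at each of them. We refer to the circle of collinear shapes as the \emph{equator}. Let $s_k$ be the saddle given by Lemma~\ref{lem:collinear} with vortex $k$ in the middle.

\begin{lemma}
\label{lem:three}
The critical points of $u$ on $\mathcal{P}$ are $s_1,s_2,s_3$ and the two equilateral shapes, where $u$ is larger than at any saddle. If $\Gamma_2<\Gamma_1$, then $u(s_2)<u(s_1)$.
\end{lemma}

\begin{proof}
Near a noncollinear triangle, the squared sides $d_{jk}$ are coordinates modulo rotation. We have $U=\frac12\sum\Gamma_j\Gamma_k\log d_{jk}$, while $I$ is proportional to $\sum\Gamma_j\Gamma_kd_{jk}$. So a noncollinear critical point is equilateral. The function $u$ attains its maximum, and it cannot do so at a saddle. As conjugation exchanges the two equilateral shapes, the first assertion follows.

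Let $x_1<x_2<x_3$ represent $s_2$. Put $d=x_2-x_1$ and $\beta_j=\Gamma_j/(\Gamma_1+\Gamma_2)$, and let $\ell$ be the distance from $x_3$ to the center of vorticity of the first two vortices. Then $x_3-x_1=\ell+\beta_2d$ and $x_3-x_2=\ell-\beta_1d$. Reflect the first two vortices in their center. This preserves $I$ and, since $\beta_2<\beta_1$, it gives the ordering $2,1,3$. It changes $U$ by
\[
2\Gamma_3(\Gamma_1+\Gamma_2)\big(\beta_2\artanh(\beta_1d/\ell)-\beta_1\artanh(\beta_2d/\ell)\big),
\]
which is positive because $\artanh(t)/t$ increases on $(0,1)$. Now apply the maximality of $s_1$ from Lemma~\ref{lem:collinear}.
\end{proof}

\begin{example}
\label{ex:saddles}
For three unit vortices, $L=3$ and $s_2$ is represented by $x=(-1,0,1)/\sqrt2$. The vector $(1,-2,1)$ is an eigenvector of $\mathcal{A}$ with $\mu=6$, so the eigenvalues at the saddle are $\pm3\sqrt3$. All three saddles lie on the level $u=-\frac12\log2$.
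\end{example}

Let $Q(z)=\sum_j\Gamma_jz_j^2$ be the quadrupole moment of the triple. For $I(z)=1$, set
\[
R(z)=-\frac1{2L}\,dQ_z(\nabla u(z)).
\]
The differential $dQ_z$ is complex linear. The Cauchy--Schwarz inequality and the symmetries of $u$ give
\begin{equation}
\label{eq:R-properties}
|R|\leq\frac{|\nabla u|}{L},\qquad R(e^{i\theta}z)=e^{2i\theta}R(z),\qquad R(\bar z)=\overline{R(z)}.
\end{equation}
Along a solution, \eqref{eq:rotating} gives
\begin{equation}
\label{eq:R-along}
R=Q-\frac{\dot Q}{2iL}.
\end{equation}

\begin{definition}
\label{def:splitting}
A \emph{separatrix} is a nonconstant orbit $\sigma$ of the reduced flow that tends to a saddle in each direction of time. Let $z(t)$ be a solution with $I=1$ that projects to $\sigma$. The \emph{splitting coefficient} of $\sigma$ is
\[
M(\sigma)=\int_{-\infty}^{\infty}R(z(t))\,dt.
\]
The triple $(\Gamma_1,\Gamma_2,\Gamma_3)$ is \emph{splitting} if there are separatrices $\sigma_1,\ldots,\sigma_m$, with $m\geq1$, such that each ends where the next one begins (cyclically) and $M(\sigma_j)\neq0$ for all $j$.
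\end{definition}

The integral converges absolutely by \eqref{eq:R-properties}, because $\sigma$ has finite length. Another choice of $z(t)$ multiplies it by a number of modulus one. Being splitting is unaffected by permuting the circulations or multiplying them by a common positive factor.

\section{Perturbative formulation}
\label{sec:perturbation}

Let $N\geq4$ and assume that $(\Gamma_1,\Gamma_2,\Gamma_3)$ is splitting. Fix a cycle as in Definition~\ref{def:splitting}. In this section $u,L,Q,R$ refer to the first three vortices, and $u_*$ is the constant value of $u$ on the cycle.

Let $Z_0$ be the center of vorticity of the triple. Write $z_j=Z_0+\xi_j$ for $j\leq3$ and $z_k=Z_k$ for $k\geq4$. This gives an orthogonal decomposition $V=V_\inn\oplus V_\out$. Here $\xi\in V_\inn$ is a configuration of the triple, and $Z\in V_\out$ is a configuration of $N-2$ vortices with circulations $\Gamma_0=\Gamma_1+\Gamma_2+\Gamma_3$ and $\Gamma_4,\ldots,\Gamma_N$. In the evident notation,
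\begin{equation}
\label{eq:decomposition}
U=U_\inn(\xi)+U_\out(Z)+\sum_{k\geq4}\sum_{j\leq3}\Gamma_k\Gamma_j\log\Big|1-\frac{\xi_j}{Z_k-Z_0}\Big|.
\end{equation}

Choose a real configuration $X\in V_\out$ as in Lemma~\ref{lem:collinear}, and put
\[
\alpha=\sum_{k\geq4}\frac{\Gamma_k}{(X_k-X_0)^2}>0.
\]
Let $T\subseteq V_\out$ be the orthogonal complement of $\mathbb{C}X$, and let $B\colon T\to T$ be the linearization at $[X]$ of the reduced flow of the $N-2$ vortices. By Lemma~\ref{lem:collinear}, $T=T^s\oplus T^u$ is the sum of the stable and unstable subspaces of $B$. If $N=4$, then $T=0$, and the variable $w$ below is absent. Finally, let $S\subseteq V_\inn$ be the unit sphere.

\begin{lemma}
\label{lem:normal-form}
For small $\varepsilon>0$, let $E=-L\log\varepsilon-U_\out(X)-u_*$. An open subset of $\mathcal{P}_E$ has coordinates $(y,w)$, where $y$ ranges over a fixed neighborhood of $\{u=u_*\}$ in $S$ and $w\in T$, $|w|<4$. In them the flow is, after a change of time,
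\begin{equation}
\label{eq:normal-form}
y'=i\nabla U_\inn(y)+\kappa\,Y(y,w,\varepsilon),\qquad w'=\kappa\,G(y,w,\varepsilon),\qquad\kappa=\varepsilon^2.
\end{equation}
The functions $Y$ and $G$ are analytic, including at $\varepsilon=0$. If $u(y)=u_*$, then
\[
du\big(Y(y,w,0)\big)=\alpha L\,\Im R(y),\qquad G(y,w,0)=Bw.
\]
\end{lemma}

\begin{proof}
Near $(\xi,Z)=(0,X)$, each point of $\mathcal{P}$ has a unique representative with
\[
Z=\lambda X+\eta,\qquad\eta\in T,\qquad\lambda=\sqrt{1-|\xi|^2-|\eta|^2}.
\]
On this slice the reduced vector field is $i\nabla U-i\Omega z$, where $\Omega=\langle\nabla_ZU,X\rangle/\lambda$. Substitute $\xi=\varepsilon\tilde y$, $\eta=\varepsilon w$ and $t=\varepsilon^2\tau$. Because $\sum_{j\leq3}\Gamma_j\xi_j=0$, the double sum in \eqref{eq:decomposition} equals $\varepsilon^2C(\tilde y,Z,\varepsilon)$ with $C$ analytic and
\[
C_0(\tilde y):=C(\tilde y,X,0)=-\frac\alpha2\Re Q(\tilde y).
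\]
We have $Z=X+\varepsilon w+O(\varepsilon^2)$ and $\nabla U_\out(X)=L_\out X$, so $\Omega=L_\out+O(\varepsilon)$. The equations become
\[
\frac{d\tilde y}{d\tau}=i\nabla U_\inn(\tilde y)+\varepsilon^2\big(i\nabla_{\tilde y}C-i\Omega\tilde y\big),\qquad
\frac{dw}{d\tau}=\varepsilon^2\big(Bw+O(\varepsilon)\big),
\]
with analytic remainders.

Now write $\tilde y=ry$ with $y\in S$ and $r>0$. As $dU_\out$ vanishes on $T$ at $X$,
\[
U=L\log\varepsilon+L\log r+u(y)+U_\out(X)+O(\varepsilon^2).
\]
By the implicit function theorem, the level $\mathcal{P}_E$ is an analytic graph $r=\exp((u_*-u(y))/L)+O(\varepsilon^2)$. Multiplying the vector field by $r^2$ gives \eqref{eq:normal-form}.

If $\varepsilon=0$ and $u(y)=u_*$, then $r=1$, and so $G=Bw$. Moreover $du$ vanishes on $y$ and $iy$, so
\[
du(Y)=\langle\nabla u,i\nabla C_0\rangle=-dC_0(i\nabla u)=\frac\alpha2\Re\big(i\,dQ(\nabla u)\big)=\alpha L\,\Im R.\qedhere
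\]
\end{proof}

\begin{example}
\label{ex:tide}
For four unit vortices we have $\Gamma_0=3$, and $|X|=1$ means $(X_4-X_0)^2=4/3$. Hence $\alpha=3/4$ and $\alpha L=9/4$.
\end{example}

We will use the persistence of normally hyperbolic manifolds in the following form.

\begin{theorem}[{\cite{Fen71,Fen77,HPS77}}]
\label{thm:fenichel}
Consider a $C^\infty$ family of vector fields. Suppose that at the parameter value $0$ there is a compact invariant manifold $\mathcal{N}$ without boundary, such that the linearized flow is bounded on $T\mathcal{N}$ and hyperbolic in the normal directions. Then, for each $k$ and all small parameter values, there is a nearby invariant manifold. Its local stable and unstable manifolds are fibered over it by strong stable and strong unstable leaves. These manifolds and the two projections are $C^k$, jointly in the point and the parameters.
\end{theorem}

We regard $\kappa$ and $\varepsilon$ in \eqref{eq:normal-form} as independent parameters. We also modify $Y$ and $G$ for $|w|\geq3$, so that $w$ ranges over a large torus $\mathbb{T}$. All orbits constructed below stay in $|w|\leq2$, so they are not affected. The symbol $o(1)$ refers to the limit $(\kappa,\varepsilon)\to0$ with $\kappa>0$.

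For a saddle $s$ of the cycle, let $c_s\subseteq S$ be the circle over $s$. When $\kappa=0$, the variable $w$ is constant and $c_s$ is a hyperbolic periodic orbit on $S$. So Theorem~\ref{thm:fenichel} applies to $c_s\times\mathbb{T}$, and we denote the perturbed manifold by $\mathcal{N}_s$.

\begin{lemma}
\label{lem:periodic}
For small $\varepsilon$ and small $\kappa>0$, the manifold $\mathcal{N}_s$ contains a hyperbolic periodic orbit $\gamma_s$ of \eqref{eq:normal-form} near $c_s\times\{0\}$. Over $|w|\leq1$, its local stable and unstable manifolds inside $\mathcal{N}_s$ are at $C^1$ distance $o(1)$ from $c_s\times T^s$ and $c_s\times T^u$.
\end{lemma}

\begin{proof}
The manifold $\mathcal{N}_s$ is a graph of size $O(\kappa)$ over $c_s\times\mathbb{T}$. If $\varphi$ is the angle on $c_s$, the flow on it is
\[
\varphi'=L+O(\kappa),\qquad w'=\kappa\big(Bw+O(\kappa)+O(\varepsilon)\big)
\]
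for $|w|\leq3$, with estimates in $C^1$. Take $\nu=\kappa\varphi/L$ as time. Then $dw/d\nu=Bw+g(\nu,w)$, where $g$ is periodic in $\nu$, and $g$ and $\partial_wg$ are uniformly $o(1)$.

Since $B$ is hyperbolic, the Lyapunov--Perron contraction \cite[Chapter~IV]{Hal80} applies. Its constants depend only on $B$ and these two bounds, and not on the period of $g$. It gives a unique small bounded solution, which is therefore periodic. This solution is hyperbolic, and for each $\nu$ its stable and unstable manifolds are graphs over $T^s$ and $T^u$ of $C^1$ norm $o(1)$. The derivatives of these graphs in $\varphi$ are also $o(1)$, by invariance and because $dw/d\varphi=O(\kappa)$. The two multipliers normal to $\mathcal{N}_s$ are off the unit circle, so $\gamma_s$ is hyperbolic for \eqref{eq:normal-form}.
\end{proof}

Let $\sigma$ be a separatrix of the cycle, going from $s$ to $s'$, and let $z(t)$ be a solution over it. Take a short arc transverse to $\sigma$ at $[z(0)]$, and let $\Sigma$ be the product of its preimage in $S$ with $\{|w|<1/2\}$. On $\Sigma$ we use coordinates $(u,\theta,w)$ such that $(u_*,\theta,w)$ is the point $(e^{i\theta}z(0),w)$. Following the unstable manifold of $\mathcal{N}_s$ and the stable manifold of $\mathcal{N}_{s'}$ along $\sigma$ for a bounded time, we obtain two hypersurfaces in $\Sigma$:
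\[
\Sigma^u=\{u=\Delta^u(\theta,w,\kappa,\varepsilon)\},\qquad\Sigma^s=\{u=\Delta^s(\theta,w,\kappa,\varepsilon)\}.
\]
The functions $\Delta^u,\Delta^s$ are $C^3$, and they equal $u_*$ when $\kappa=0$. The next lemma is the Melnikov formula \cite{Mel63}; for versions with slow variables see \cite[Chapter~4]{Wig88}.

\begin{lemma}
\label{lem:melnikov}
In the $C^1$ norm with respect to $(\theta,w)$,
\[
\Delta^u-\Delta^s=\kappa\Big(\alpha L\,\Im\big(e^{2i\theta}M(\sigma)\big)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $P_\kappa(\tau)$ be the orbit starting at the point of $\Sigma^u$ with coordinates $(\theta,w)$. Since $u$ is a first integral when $\kappa=0$,
\[
\Delta^u=u(P_\kappa(-\tau_0))+\kappa\int_{-\tau_0}^0du(Y)\,d\tau.
\]
Differentiate with respect to $\kappa$ at $\kappa=0$, and let $\tau_0\to\infty$. At $P_0(-\tau_0)$ the differential $du$ decays exponentially. The vector $\partial_\kappa P_\kappa(-\tau_0)$ grows at most polynomially, because $P_\kappa$ stays in the unstable manifold of $\mathcal{N}_s$. So the first term disappears in the limit. The same computation applies to $\Delta^s$ in positive time. At $\kappa=\varepsilon=0$, Lemma~\ref{lem:normal-form} and \eqref{eq:R-properties} give
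\[
\partial_\kappa(\Delta^u-\Delta^s)=\alpha L\int_{-\infty}^\infty\Im R(e^{i\theta}z(t))\,dt=\alpha L\,\Im\big(e^{2i\theta}M(\sigma)\big).
\]
The claim follows from Taylor's formula.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $N\geq4$, and let $\Gamma_1,\ldots,\Gamma_N$ be positive circulations containing a splitting triple. Then $\mathcal{P}_E$ is chaotic for all sufficiently large $E$.
\end{theorem}

\begin{proof}
Put $\kappa=\varepsilon^2$. Every sufficiently large $E$ arises from a small $\varepsilon$ as in Lemma~\ref{lem:normal-form}. We claim that $W^u(\gamma_s)$ and $W^s(\gamma_{s'})$ have a transverse intersection in $\Sigma$.

As $M(\sigma)\neq0$, the function $\Im(e^{2i\theta}M(\sigma))$ has a simple zero $\theta_0$. By Lemma~\ref{lem:melnikov}, the hypersurfaces $\Sigma^u$ and $\Sigma^s$ meet transversally along a manifold $\mathcal{C}$. It is given in each of them by an equation $\theta=\theta(w)$, with $\theta(w)=\theta_0+o(1)$ in $C^1$.

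Let $D^u\subseteq\Sigma^u$ consist of the points whose strong unstable leaf is based on the local unstable manifold of $\gamma_s$ in $\mathcal{N}_s$. Then $D^u\subseteq W^u(\gamma_s)$. The projection along the leaves is $C^1$-close to the one for $\kappa=0$, which is a local diffeomorphism preserving $w$. By Lemma~\ref{lem:periodic}, $D^u$ is therefore $C^1$-close to $\{w\in T^u\}$ in the coordinates $(\theta,w)$. In the same way we get $D^s\subseteq\Sigma^s\cap W^s(\gamma_{s'})$, close to $\{w\in T^s\}$.

It follows that $D^u$ is transverse to $\mathcal{C}$ inside $\Sigma^u$, and $D^s$ is transverse to $\mathcal{C}$ inside $\Sigma^s$. In the coordinate $w$ on $\mathcal{C}$, the intersections $D^u\cap\mathcal{C}$ and $D^s\cap\mathcal{C}$ are $C^1$-close to $T^u$ and $T^s$. So they meet at a point $P$, transversally inside $\mathcal{C}$. The sum $T_PD^u+T_PD^s$ thus contains $T_P\mathcal{C}$. It then contains both $T_P\Sigma^u$ and $T_P\Sigma^s$, and these span $T_P\Sigma$. This proves the claim.

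Applying the claim to each separatrix of the cycle, we obtain a cycle of transverse connections between hyperbolic periodic orbits. By the inclination lemma \cite[Chapter~6]{KH95}, each of these periodic orbits has a transverse homoclinic orbit.
\end{proof}

\section{Computations of the splitting coefficient}
\label{sec:computations}

We return to three vortices. For equal circulations we estimate $M$ directly. For unequal circulations we deduce what we need from that case by analytic continuation.

\subsection{The coefficient via Fourier coordinates}

The reduction of identical vortices by a discrete Fourier transform comes from \cite{AP82}. A Melnikov integral along the same separatrices is the basis of \cite{CMNO93}. The estimate below is self-contained and uses no numerical evaluation.

\begin{lemma}
\label{lem:explicit}
Let $\Gamma_1=\Gamma_2=\Gamma_3=1$, and put $k=6\sqrt3$. Over every separatrix there is a solution with $I=1$ and $Q=\sqrt{1-v}\,e^{i\psi}$, where
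\[
v(t)=\Big(1+\frac2{\sqrt3}\cosh kt\Big)^{-1},\qquad\dot\psi=\frac{3(2-3v-v^2)}{1-v},\qquad\psi(0)=0.
\]
The two ends of the separatrix are different saddles.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and write $z_j=(p\,\omega^j+q\,\omega^{-j})/\sqrt3$. Then
\[
I=|p|^2+|q|^2,\qquad Q=2pq,\qquad U=\log|p^3-q^3|.
\]
In terms of $c=p^3/(p^3-q^3)$, the equations of motion give
\begin{equation}
\label{eq:modes}
\bar p\,\dot p=3i\bar c,\qquad\bar q\,\dot q=3i(1-\bar c).
\end{equation}
Let $h=|p|^2-|q|^2$, so that $|p|^2=(1+h)/2$ and $|q|^2=(1-h)/2$. By Example~\ref{ex:saddles}, $|p^3-q^3|^2=1/2$ on a separatrix. Hence $|c|^2=(1+h)^3/4$ and $|c-1|^2=(1-h)^3/4$, that is,
\begin{equation}
\label{eq:c}
\Re c=\frac{2+3h+h^3}4,\qquad(\Im c)^2=\frac{h^2(3-6h^2-h^4)}{16}.
\end{equation}
On this level $h=0$ forces $p^3=-q^3$, which describes the three saddles. So $v=h^2$ is positive along the separatrix and tends to $0$ at both ends.

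From \eqref{eq:modes} we get $\dot h=12\Im c$, and so $\dot v^2=36v^2(3-6v-v^2)$. For $m=1/v-1$ this reads $\dot m^2=108(m^2-4/3)$. The function $m$ is analytic, positive and nonconstant, so $m=\frac2{\sqrt3}\cosh kt$ after a shift of time. Next, $|Q|=2|pq|=\sqrt{1-v}$. By \eqref{eq:modes} and \eqref{eq:c}, the argument $\psi$ of $Q$ satisfies
\[
\dot\psi=\frac{6\Re c}{1+h}+\frac{6(1-\Re c)}{1-h}=\frac{3(2-3v-v^2)}{1-v}.
\]
A rotation of the solution makes $\psi(0)=0$.

For the last assertion we may assume $h>0$, exchanging $p$ and $q$ if necessary. Then $c$ describes a loop based at $1/2$ in the half-plane $\Re c\geq1/2$. Apart from its endpoints, the loop meets the real axis only at $t=0$, where it crosses it. There $h^2=2\sqrt3-3>(3/5)^2$, so $c^2=(1+h)^3/4>1$. The loop thus winds once around $1$ and not around $0$. Since $(p/q)^3=c/(c-1)$, the argument of $p/q$ changes by $\pm2\pi/3$.
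\end{proof}

\begin{theorem}
\label{thm:equal}
For three equal circulations, $M(\sigma)\neq0$ for every separatrix $\sigma$. In particular, the triple is splitting.
\end{theorem}

\begin{proof}
We may take the circulations equal to $1$ and use the solution of Lemma~\ref{lem:explicit}. Since $Q-e^{i\psi}$ tends to $0$ at both ends, its derivative has integral zero. By \eqref{eq:R-along} with $L=3$, and because $v$ is even and $\psi$ is odd,
\[
M(\sigma)=\int_{-\infty}^\infty\Big(\sqrt{1-v}-\frac{\dot\psi}6\Big)e^{i\psi}\,dt=2\int_0^\infty f\cos\psi\,dt,
\]
where
\[
f=\frac{(1-v)^{3/2}-1+\frac32v+\frac12v^2}{1-v}.
\]
The Taylor coefficients of $(1-v)^{3/2}$ are positive from order two on. So $f/v^2$ is a positive increasing function of $v$, hence a decreasing function of $t\geq0$. The function $x/(1+2x/\sqrt3)^2$ decreases for $x\geq1$, so $v^2\cosh kt$ is decreasing as well. Therefore
\[
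\rho(t)=f(t)\cosh kt
\]
is positive and decreasing on $[0,\infty)$.

As $0<v<1/2$, we have $0<\dot\psi\leq6$. Hence $\cos\psi\geq1-\psi^2/2\geq1-18t^2$. With $t_0=1/\sqrt{18}$, the two factors $\rho(t)-\rho(t_0)$ and $1-18t^2$ have the same sign. Consequently
\begin{align*}
M(\sigma)&\geq2\int_0^\infty\rho(t)\frac{1-18t^2}{\cosh kt}\,dt\geq2\rho(t_0)\int_0^\infty\frac{1-18t^2}{\cosh kt}\,dt\\
&=2\rho(t_0)\Big(\frac\pi{2k}-\frac{18\pi^3}{8k^3}\Big)=\frac{\pi\rho(t_0)}k\Big(1-\frac{\pi^2}{24}\Big)>0.
\end{align*}

Finally, the level of the saddles is compact and contains no other critical point. So every unstable branch of a saddle is a separatrix. Following such branches from saddle to saddle produces a cycle.
\end{proof}

\begin{example}
\label{ex:splitting}
For four unit vortices, Example~\ref{ex:tide} and Lemma~\ref{lem:melnikov} give
\[
\Delta^u-\Delta^s=\varepsilon^2\Big(\frac94M\sin2\theta+o(1)\Big),\qquad M>0.
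\]
So each separatrix in Figure~\ref{fig:example} gives rise to at least four transverse connections.
\end{example}

\subsection{The coefficient via analytic continuation}

Let $\mathcal{G}$ be the convex open set of positive triples $\Gamma$ with $\Gamma_2<\min(\Gamma_1,\Gamma_3)$. For $\Gamma\in\mathcal{G}$, Lemma~\ref{lem:three} shows that $s_2$ is the only critical point on the compact level $\{u=u(s_2)\}$. So its two unstable branches $\sigma_+,\sigma_-$ return to $s_2$, and each is a cycle by itself. Define
\[
\Phi(\Gamma)=|M(\sigma_+)|^2+|M(\sigma_-)|^2.
\]

\begin{lemma}
\label{lem:analytic}
The function $\Phi$ is real-analytic on $\mathcal{G}$.
\end{lemma}

\begin{proof}
We work near a fixed point of $\mathcal{G}$, and identify $V$ with $\mathbb{C}^2$ by isometries depending analytically on $\Gamma$. The real configuration $x$ over $s_2$ is an equilibrium of $\dot\zeta=i\nabla u(\zeta)$ on the unit sphere, with eigenvalues $\lambda,0,-\lambda$ for some $\lambda>0$. None of these equals $n\lambda$ with $n\geq2$. So each branch of its strong unstable curve is a solution $\zeta=P(e^{\lambda t},\Gamma)$, where $P(0,\Gamma)=x$ and $P$ is jointly analytic for small values of its first argument.

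Since $R(x)=0$, we can write $R(P(a,\Gamma))=\sum_{n\geq1}b_n(\Gamma)a^n$. For large $t_1$, the solution $z=e^{iLt}\zeta$ then satisfies
\[
\int_{-\infty}^{-t_1}R(z(t))\,dt=\sum_{n\geq1}\frac{b_n(\Gamma)\,e^{-(n\lambda+2iL)t_1}}{n\lambda+2iL}.
\]
By Cauchy's estimates, the series converges uniformly on a complex neighborhood of the given parameter, so it is analytic. The same holds for the integral along a branch of the strong stable curve.

Now follow $z$ from time $-t_1$ until its shape reaches the starting point of that stable piece. This takes a finite time depending analytically on $\Gamma$, by transversality to a section. From then on, $z$ agrees with the stable solution up to a shift of time and a rotation, both analytic in $\Gamma$. So $M(\sigma_\pm)$ is a sum of three analytic terms.
\end{proof}

\begin{theorem}
\label{thm:generic}
The function $\Phi$ is not identically zero, and every triple in $\mathcal{G}$ with $\Phi\neq0$ is splitting.
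\end{theorem}

\begin{proof}
The second assertion holds by definition. For the first, consider the triples $(1,1-\delta,1)$ with small $\delta\geq0$. Choose an unstable branch $\sigma_\delta$ of $s_2$ and a solution $z_\delta(t)$ over it, both continuous in $\delta$. By Lemma~\ref{lem:explicit} and Theorem~\ref{thm:equal}, $\sigma_0$ ends at a saddle $s'\neq s_2$ and $M_0=M(\sigma_0)\neq0$.

For $\delta>0$ we have $u(s_2)<u(s')$. By the Morse lemma with parameters, the level of $\sigma_\delta$ is a hyperbola near $s'$, and $\sigma_\delta$ runs along one of its two branches. The restriction of $u$ to the equator has a nondegenerate maximum at $s'$, so each branch crosses the equator transversally near $s'$. Let $t_\delta$ be the time of this crossing. It is continuous in $\delta>0$ and tends to infinity as $\delta\to0$.

At that time $z_\delta(t_\delta)$ is a real configuration multiplied by some $e^{i\theta_\delta}$. The curve $e^{2i\theta_\delta}\,\overline{z_\delta(2t_\delta-t)}$ solves \eqref{eq:vortex} and agrees with $z_\delta$ at $t_\delta$, so it equals $z_\delta$. By \eqref{eq:R-properties},
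\begin{equation}
\label{eq:two-halves}
M(\sigma_\delta)=K_\delta+e^{4i\theta_\delta}\overline{K_\delta},\qquad K_\delta=\int_{-\infty}^{t_\delta}R(z_\delta(t))\,dt.
\end{equation}

Consider the part of $\sigma_\delta$ with $t\leq t_\delta$. Its pieces inside balls of radius $a$ around $s_2$ and $s'$ have length $O(a)$, uniformly in $\delta$, again by the Morse lemma. The rest is traversed in a bounded time interval, on which $z_\delta\to z_0$. Both $L|R|$ and the speed of $\zeta_\delta=e^{-iLt}z_\delta$ are at most the speed of the shape. Hence $K_\delta\to M_0$, and $\zeta_\delta(t_\delta)$ converges as $\delta\to0$. Now
\[
e^{4i\theta_\delta}=Q(z_\delta(t_\delta))^2=e^{4iLt_\delta}\,Q(\zeta_\delta(t_\delta))^2.
\]
Since $t_\delta\to\infty$ continuously, $e^{4i\theta_\delta}$ winds infinitely often around the unit circle. So it equals $M_0/\overline{M_0}$ along a sequence $\delta\to0$. Along this sequence, $M(\sigma_\delta)\to2M_0\neq0$.
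\end{proof}

\begin{remark}
\label{rmk:zeros}
Formula \eqref{eq:two-halves} also shows that $M(\sigma_\delta)$ vanishes along another sequence $\delta\to0$. So the coefficient of a given loop does have zeros, and a proof covering all positive circulations would need other separatrices, or terms of higher order in $\varepsilon$.
\end{remark}

\section{Application to the $N$-vortex problem}
\label{sec:application}

Theorem~\ref{thm:criterion} needs only one of the $\binom N3$ triples to be splitting. This makes the set of circulations that we cannot treat very thin. Let $\mathcal{S}_N$ be the open simplex of ratios $[\Gamma_1:\ldots:\Gamma_N]$.

\begin{definition}
Let $\mathcal{E}_3\subseteq\mathcal{S}_3$ be the set of triples that cannot be permuted into $\{\Gamma\in\mathcal{G}\mid\Phi(\Gamma)\neq0\}$. Let $\mathcal{E}_N\subseteq\mathcal{S}_N$ be the set of points all of whose triples belong to $\mathcal{E}_3$.
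\end{definition}

\begin{theorem}
\label{thm:main}
Let $N\geq4$. The set $\mathcal{E}_N$ is closed in $\mathcal{S}_N$, and it is a countable union of analytic submanifolds of dimension at most one. If three of the circulations are equal, or if $[\Gamma_1:\ldots:\Gamma_N]\notin\mathcal{E}_N$, then $\mathcal{P}_E$ is chaotic for all sufficiently large $E$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorems~\ref{thm:criterion}, \ref{thm:equal} and~\ref{thm:generic}.

The set $\mathcal{E}_3$ consists of the three segments on which the two smallest circulations agree, together with a proper analytic subset of each of the three complementary regions. So it is closed and has empty interior. It follows that $\mathcal{E}_N$ is closed, and is a finite union of analytic subsets of open sets. It is therefore a countable union of analytic submanifolds.

Suppose that one of these has dimension at least two. The functions $\Gamma_j/\Gamma_1$ are coordinates on $\mathcal{S}_N$, so two of them, say $\Gamma_j/\Gamma_1$ and $\Gamma_k/\Gamma_1$, have independent differentials at some point of that submanifold. Its image under $\Gamma\mapsto[\Gamma_1:\Gamma_j:\Gamma_k]$ then contains an open set. This is impossible, because the image lies in $\mathcal{E}_3$.
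\end{proof}

By the Birkhoff--Smale theorem \cite[Theorem~6.5.5]{KH95}, a transverse homoclinic orbit yields a compact invariant set on which a return map is conjugate to the full shift on two symbols. The return times are bounded, so we obtain the following.

\begin{corollary}
\label{cor:entropy}
Under the hypotheses of Theorem~\ref{thm:main}, and for all sufficiently large $E$, the flow on $\mathcal{P}_E$ has positive topological entropy. The number of its periodic orbits of period at most $t$ grows at least exponentially with $t$. In particular, this holds for any number $N\geq4$ of identical vortices.
\end{corollary}

\section{Comparison to the integrable case}
\label{sec:comparison}

For three vortices, the classical integrals cut the reduced motion down to curves. We show that for four vortices no further analytic integral is available. Here the center of vorticity $c$ is arbitrary, and $I$ is measured from $c$. The first step of the proof is the standard argument of \cite[Chapter~III]{Mos73}.

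\begin{theorem}
\label{thm:integrals}
Let $\Gamma_1,\ldots,\Gamma_4$ be positive circulations containing a splitting triple. If $F$ is a real-analytic first integral of \eqref{eq:vortex} on the space of four distinct points of $\mathbb{C}$, then
\[
dF\wedge dU\wedge dI\wedge d\Re c\wedge d\Im c=0.
\]
\end{theorem}

\begin{proof}
Fix the values of $c$ and $I$. Translations and dilations send orbits to orbits, so we may assume that $c=0$ and $I=1$. We must prove that $dF\wedge dU=0$ on this level.

Suppose first that $F$ is invariant under rotations, so that it is a function on $\mathcal{P}$. For large $E$, let $\gamma\subseteq\mathcal{P}_E$ be one of the periodic orbits in the proof of Theorem~\ref{thm:criterion}. Take a two-dimensional analytic section of $\mathcal{P}_E$ at a point of $\gamma$. By continuity, $F=F(\gamma)$ on $W^u(\gamma)$. By the inclination lemma, infinitely many arcs of $W^u(\gamma)$ in the section converge in $C^1$ to the local unstable curve. So the zeros of $F-F(\gamma)$ accumulate on every short segment transverse to that curve. Hence $F$ is constant on a neighborhood of $\gamma$ in $\mathcal{P}_E$.

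Thus $dF\wedge dU$ vanishes on a nonempty open subset of every high level. The manifold $\mathcal{P}$ is connected, so the zero set of a nonzero analytic form has measure zero, and it meets almost every level in a null set. Therefore $dF\wedge dU=0$.

For general $F$, the Fourier coefficients
\[
F_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}F(e^{i\theta}z)\,d\theta
\]
are analytic first integrals with $F_n(e^{i\theta}z)=e^{in\theta}F_n(z)$. In the notation of Lemma~\ref{lem:normal-form}, a solution over $\gamma$ returns after one period rotated by the angle
\[
\vartheta=\int\Omega\,dt=\varepsilon^2\Big(\frac{2\pi L_\out}{L}+o(1)\Big).
\]
Fix $n\neq0$. For small $\varepsilon$ we have $e^{in\vartheta}\neq1$, so $F_n$ vanishes on that solution. The integral $|F_n|^2$ is invariant under rotations. By the first step, it vanishes near $\gamma$ in $\mathcal{P}_E$ for all large $E$, and hence identically. So $F=F_0$, and the first step applies to $F$.
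\end{proof}

\end{document}
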